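# Almost global stability of large quasi-periodic traveling waves for the forced β-plane equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola, Franzoi and Montalto proved that $H^s$ perturbations of size $\delta$ of the large traveling waves of the forced β-plane equation on $\mathbb T^2$ stay below $2\delta$ for a time $c\,\delta^{-1}$. We extend this time to $\delta^{-N}$, for arbitrary $N$, for almost every force and large $s$. For every $s>2$ we obtain a time $\delta^{-1-\kappa}$. We also show that $\delta^{-1}$ is optimal for some forces, so an exceptional set cannot be avoided.

## 1. Results

Fix $\beta\ne0$, $\alpha\in(1,2)$, $\nu\ge2$, and an integer matrix $\pi:\mathbb R^2\to\mathbb R^\nu$ of rank 2. Put $k_\ell=-\pi^\top\ell$ and $\Omega=\{\omega\in\mathbb R^\nu:1\le|\omega|\le2\}$. Let $\mathcal F$ be the space of real even $f\in C^\infty(\mathbb T^\nu)$ with $\hat f(\ell)=0$ whenever $k_\ell=0$. For $f\in\mathcal F$ we study
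$$\partial_tv+\mathfrak Bv\cdot\nabla v-\beta\mathsf Lv=\lambda^\alpha f(\lambda\omega t-\pi x),\qquad x\in\mathbb T^2. \tag{1.1}$$
Here $\mathfrak B=\nabla^\perp(-\Delta)^{-1}$, $\nabla^\perp=(\partial_2,-\partial_1)$ and $\mathsf L=\partial_1(-\Delta)^{-1}$. Both $\mathfrak B$ and $\mathsf L$ vanish on constants. We write $\|\cdot\|_s$ for Sobolev norms, with weight $\langle j\rangle=\max(1,|j|)$.

### Previous results

Bianchini, Franzoi, Montalto and Terracina [1] constructed traveling wave solutions $v_\lambda$ of (1.1), of size about $\lambda^{\alpha-1}$. They exist for large $\lambda$ and for $\omega$ in a set of asymptotically full measure. Feola, Franzoi and Montalto [2, Theorem 1.3] proved, on such a set and for $s>2$ and small $\delta$, that
$$\|v(0)-v_\lambda(0)\|_s\le\delta\quad\Longrightarrow\quad\|v(t)-v_\lambda(t)\|_s\le2\delta\ \text{ for }0\le t\le T_\delta, \tag{1.2}$$
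with $T_\delta=c_s\delta^{-1}$. To my knowledge this is the best known time.

Times $\delta^{-N}$ are known for quasi-linear equations in one dimension, such as capillary-gravity water waves [3], and for semilinear equations in higher dimension [4, 5]. For gravity-capillary water waves on $\mathbb T^2$, the time $\delta^{-2}$ was reached recently in [6].

### New results

**Theorem A.** For every integer $N\ge2$ there are a finite set $E\subset\{\ell:k_\ell\ne0\}$ and numbers $s_N,\kappa_N>0$, depending only on $N$ and $\pi$, with the following property. Let $s>2$, let $f_0\in\mathcal F$ be arbitrary, and put
$$f=f_0+\sum_{\ell\in E}a_\ell\cos(\ell\cdot\vartheta).$$
For almost every $a\in\mathbb R^E$ and almost every sufficiently large $\lambda$, there are $\delta_0>0$ and a Borel set $\mathcal G_\lambda\subset\Omega$, with $|\Omega\setminus\mathcal G_\lambda|\to0$ as $\lambda\to\infty$, such that the following holds.

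If $\omega\in\mathcal G_\lambda$ and $\delta\le\delta_0$, every zero-mean datum within $\delta$ of $v_\lambda(0)$ in $H^s$ generates a unique solution in $C([0,T_\delta];H^s)\cap C^1([0,T_\delta];H^{s-1})$. It satisfies (1.2) with
$$T_\delta=\delta^{-N}\quad\text{if }s\ge s_N,\qquad\qquad T_\delta=\delta^{-1-\kappa_N}\quad\text{if }2<s<s_N.$$

Thus the conclusion holds for a prevalent set of forces in the sense of [7]. The proof also gives it for any prescribed countable set of values of $\lambda$, once they are large.

**Theorem B.** Choose $\ell$ with $k_\ell=(0,k)\ne0$, and let $f=\cos(\ell\cdot\vartheta)$. If $\omega\cdot\ell\neq0$, then
$$v_\lambda=\lambda^{\alpha-1}(\omega\cdot\ell)^{-1}\sin\big(\ell\cdot(\lambda\omega t-\pi x)\big)$$
solves (1.1). For every $s>2$ and all small $\delta$, (1.2) is false for this wave with $T_\delta=25\,\delta^{-1}$.

Such an $\ell$ exists for every $\pi$. So the order of the time in [2] cannot be improved for all forces.

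### Method

The Rossby frequencies $\beta j_1/|j|^2$ have exact resonances for every $\beta$, and they accumulate at $0$. The main new step (§4) shows that finitely many Fourier coefficients of the force remove all nontrivial resonances of a given order among the Floquet exponents. We then build approximate invariant tori and approximate Floquet solutions around them (§§3, 5).

Several ingredients are borrowed: Lindstedt series, the use of reversibility as in [3], geometric optics for linearized Euler flows [8], and higher-order transversality [9]. The energy estimate in coordinates of the form "composition plus smoothing" follows [2].

**Conventions.** The letter $C$ denotes an exponent or a loss of derivatives. It may depend on $\pi$, on truncation orders and on non-resonance exponents, but **never on the regularity indices $S$ and $s$**. We always take $S$ large compared with these losses. Constants in $\lesssim$ may depend on all fixed data, including $S$ and $s$, but not on Fourier indices or on $\delta$.

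## 2. The waves

Replacing $v(t)$ by $\lambda^{-1}v(t/\lambda)$ gives
$$\partial_tv+\mathfrak Bv\cdot\nabla v-b\mathsf Lv=g(\omega t-\pi x),\qquad b=\beta/\lambda,\quad g=\lambda^{\alpha-2}f. \tag{2.1}$$
A *profile* is a function of $\vartheta=\varphi-\pi x\in\mathbb T^\nu$. Let $e_j=e^{ij\cdot x}$, and let $\mathcal H_j$ be the space of functions $\phi(\vartheta)e_j$. Its basis element $e^{i\ell\cdot\vartheta}e_j$ has spatial frequency $j+k_\ell$. Write $\mathcal X_Yh=h(x+Y)$ and fix $\tau=\nu+4$.

**Definition.** An $(S,\gamma,\varepsilon)$-*wave* consists of:

- $\omega\in\Omega$, $b\in\mathbb R$ and a profile $g$;
- real odd profiles $V$ (scalar, with zero $x$-mean) and $Y$ (with values in $\mathbb R^2$);
- profiles $w_j$, $j\in\mathbb Z^2$, with real Fourier coefficients, $w_{-j}=\overline{w_j}$ and $w_0=0$;
- real numbers $\mu_j=-\mu_{-j}$.

Put
$$\mathcal T_0=\omega\cdot\partial_\varphi+\mathfrak BV\cdot\nabla,\qquad\mathcal L_0=\mathcal T_0+\nabla V\cdot\mathfrak B-b\mathsf L,\qquad\phi_j=\mathcal X_Y\big((1+w_j)e_j\big).$$
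We require, for all $j\in\mathbb Z^2$ and $\ell\neq0$,
$$\mathcal T_0V-b\mathsf LV=g,\qquad\mathcal T_0Y+\mathfrak BV=0,\qquad(\mathcal L_0+i\mu_j)\phi_j=0, \tag{W1}$$
$$|b|,\ \|V\|_S,\ \|Y\|_S,\ \langle j\rangle\|w_j\|_S,\ |\mu_j|\le\varepsilon, \tag{W2}$$
$$|\omega\cdot\ell|\ge\gamma\langle\ell\rangle^{-\tau},\qquad|\omega\cdot\ell+\mu_j-\mu_{j+k_\ell}|\ge\gamma\langle\ell\rangle^{-\tau}\langle j\rangle^{-\tau}. \tag{W3}$$

The next proposition is all that we use from [1, 2].

**Proposition 1.** Fix $0\neq f\in\mathcal F$, $S$ large, and $\gamma,\varepsilon>0$. For large $\lambda$, and for $\omega$ outside a Borel set of measure $O(\gamma)$, the rescaled solution $v_\lambda$ is the component $V$ of an $(S,\gamma,\varepsilon)$-wave.

*Proof.* We use [2, Theorem 3.1], with the details in [2, Proposition 3.2, Lemma 3.9 and §3.4]. These results state the following, on a set of asymptotically full measure.

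The linearized equation on zero-mean functions is diagonalized by $\mathcal X_YW$, followed by projection onto zero mean. The odd profile $Y$ straightens the transport operator. The map $W$ is real, reversibility preserving and momentum preserving. This means that $We_j=(1+w_j)e_j$ with the symmetries above. For some $\eta>0$,
$$\|V\|_S+\|Y\|_S+\sup_j\langle j\rangle\|w_j\|_S\lesssim\lambda^{-\eta}.$$
The eigenvalues are $i\lambda\mu_j$, with $\mu_j$ real and odd in $j$. The $\mu_j$ and their Lipschitz constants in $\omega$ tend to $0$ as $\lambda\to\infty$, uniformly in $j$.

The projection can be dropped. Indeed $\mathcal T_0\mathcal X_Ye_j=0$, so the $x$-mean of $\mathcal X_Ye_j$ is independent of $\varphi$. It vanishes for $j\ne0$ because $\mathcal X_Ye_j\in\mathcal H_j$. This gives (W1) and (W2).

By the Lipschitz bound, the second inequality in (W3) fails on a set of measure $O(\gamma\langle\ell\rangle^{-\tau}\langle j\rangle^{-\tau})$. This is summable. The first inequality is the usual Diophantine condition. ∎

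From now on $\varepsilon$ is small in terms of $S$, $\gamma$ and the other fixed data. All estimates are uniform over $(S,\gamma,\varepsilon)$-waves.

Define $W(\varphi)e_j=(1+w_j)e_j$ and $U=\mathcal X_YW$. Expanding $w_j$ in Fourier series shows, for $0\le\sigma\le S-C$, that $W-I$ is $O(\varepsilon)$ on $H^\sigma(\mathbb T^{\nu+2})$. It also shows that $W(\varphi)-I$ is $O(\varepsilon)$ from $H^{\sigma-1}(\mathbb T^2)$ to $H^\sigma(\mathbb T^2)$.

For $F=\phi e_j\in\mathcal H_j$ and $R\ge1$ with $|j|\lesssim R$, set
$$\|F\|_{\sigma,R}=\Big(\sum_\ell(1+|\ell|/R)^{2\sigma}|\hat\phi(\ell)|^2\Big)^{1/2}\simeq\|F\|_{L^2}+R^{-\sigma}\|F\|_{H^\sigma(\mathbb T^{\nu+2})}.$$
The operators $\mathcal X_Y^{\pm1}$ and $U^{\pm1}$ preserve each $\mathcal H_j$. By the second expression, they are bounded in these norms uniformly in $j$ and $R$. By (W1), on $\mathcal H_j$,
$$\mathcal X_Y^{-1}\mathcal T_0\mathcal X_Y=\operatorname{diag}_\ell(i\omega\cdot\ell),\qquad U^{-1}\mathcal L_0U=\operatorname{diag}_\ell\big(i(\omega\cdot\ell-\mu_{j+k_\ell})\big). \tag{2.2}$$

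Let $\Lambda_jF$ be the coefficient of $e_j$ in $U^{-1}F$. Then $\Lambda_j\phi_j=1$ and $\Lambda_j(\mathcal L_0+i\mu_j)=0$. The functional $\Lambda_0$ is the mean value, since $\phi_0=1$ and the range of $\mathcal L_0$ has mean zero. By (W3), $\mathcal L_0+i\mu_j$ can be inverted on $\ker\Lambda_j$, with
$$\|\chi\|_{\sigma-\tau,\langle j\rangle}\lesssim\langle j\rangle^{2\tau}\|(\mathcal L_0+i\mu_j)\chi\|_{\sigma,\langle j\rangle}\qquad(\Lambda_j\chi=0). \tag{2.3}$$

For a finite multiset $J\subset\mathbb Z^2$ put $\Sigma J=\sum_{j\in J}j$, $\mu_J=\sum_{j\in J}\mu_j$ and $\langle J\rangle=\max_{j\in J}\langle j\rangle$, with $\langle\emptyset\rangle=1$. Call $J$ *paired* if every $j$ occurs in it as often as $-j$.

A wave is *non-resonant of order $\bar r$ with exponent $\tau_*$* if, for some $c>0$,
$$|\omega\cdot\ell+\mu_J|\ge c\,(\langle\ell\rangle\langle J\rangle)^{-\tau_*} \tag{2.4}$$
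for all $\ell\in\mathbb Z^\nu$ and all non-paired $J\subset\mathbb Z^2\setminus\{0\}$ with at most $\bar r$ elements.

## 3. Formal expansions

We use series $P=\sum_JP_J\zeta^J$ with $P_J\in\mathcal H_{\Sigma J}$ and $\zeta^J=\prod_{j\in J}\zeta_j$, modulo terms of degree greater than some fixed $r$. There are two cases.

- **Case P (parameter).** The only variable is $\zeta_0=h$. The force is $g+h\cos(\ell_*\cdot\vartheta)$, with $k_{\ell_*}\ne0$.
- **Case N (nonlinear).** The variables are $\zeta_j$, $j\neq0$. The force is $g$, and the wave is non-resonant of order $r+1$. Constants may depend on $c$ in (2.4).

Call $P$ *tame* if $\|P_J\|_{S-C,\langle J\rangle}\lesssim\langle J\rangle^C$. Tame series are closed under products, derivatives, $\mathfrak B$ and $\mathsf L$.

Call $P$ *scalar* if it contains only paired monomials, with constant coefficients. Let $[P]$ be the scalar series obtained by keeping the paired monomials of $P$ and averaging their coefficients over $(\varphi,x)$.

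Define two involutions by
$$\mathcal CP=\sum_J\overline{P_J}\,\zeta^{-J},\qquad\mathcal RP=P(-\varphi,-x,\zeta'),$$
where $\zeta'_j=-\zeta_{-j}$ for $j\ne0$ and $\zeta_0'=\zeta_0$. We call $P$ *real* if $\mathcal CP=P$, and *odd* if $\mathcal RP=-P$. Scalar series are fixed by $\mathcal R$.

In case P let $\mathcal D=\omega\cdot\partial_\varphi$. In case N let
$$\mathcal D=\omega\cdot\partial_\varphi+i\sum_j\Theta_j\zeta_j\partial_{\zeta_j},$$
where the $\Theta_j=\mu_j+\sum_{J\neq\emptyset}\Theta_{j,J}\zeta^J$ are scalar series of degree at most $r-1$, to be chosen.

**Lemma 2.** There is a tame, real, odd series $\mathcal V=V+\cdots$ such that
$$\mathcal D\mathcal V+\mathfrak B\mathcal V\cdot\nabla\mathcal V-b\mathsf L\mathcal V=\text{the force}. \tag{3.1}$$
In case N, $\mathcal V$ has linear part $\sum\phi_j\zeta_j$ and zero $x$-mean. Moreover $\Theta_j=-\Theta_{-j}$ is real, and $|\Theta_{j,J}|\lesssim\langle J\cup\{j\}\rangle^C$.

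*Proof.* In case P, solve degree by degree with (2.3) for $j=0$. Every right side has mean zero, and we choose the solution with mean zero.

In case N, the equations of degrees $0$ and $1$ are (W1). For $J$ of degree at least 2 and $\xi=\Sigma J$, the equation is
$$(\mathcal L_0+i\mu_J)\mathcal V_J+i\Theta_{\xi,J'}\phi_\xi=F_J.$$
Here $F_J$ is known from earlier steps. The second term is present only if $\xi\ne0$ and $J=\{\xi\}\cup J'$ with $J'$ paired.

By (2.2), the divisors are $\omega\cdot\ell+\mu_{J\cup\{-\xi-k_\ell\}}$. By (2.4) and (W3) they are $\gtrsim(\langle\ell\rangle\langle J\rangle)^{-C}$, unless $\ell=0$ and $J\cup\{-\xi\}$ is paired. In that exceptional situation we impose $\Lambda_\xi\mathcal V_J=0$ and check solvability.

- If $\xi\ne0$, the choice $i\Theta_{\xi,J'}=\Lambda_\xi F_J$ makes the equation solvable.
- If $\xi=0$, then $J$ is paired. So $F_J$ is a sum of $x$-divergences and of constant multiples of earlier coefficients $\mathcal V_{J''}$ with $J''$ paired. All of these have mean zero.

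This gives a unique normalized solution, and it is tame.

The pairs $(-\mathcal R\mathcal V,(-\Theta_{-j})_j)$ and $(\mathcal C\mathcal V,(-\mathcal C\Theta_{-j})_j)$ solve the same normalized problem. Uniqueness gives the symmetries, and the same argument works in case P.

Finally, the $x$-mean of $\mathcal V$ is annihilated by $\mathcal D$. It vanishes by induction on the degree, using (2.4), (W3) and the normalization. ∎

Put $\mathcal T=\mathcal D+\mathfrak B\mathcal V\cdot\nabla$ and $\mathcal L=\mathcal T+\nabla\mathcal V\cdot\mathfrak B-b\mathsf L$. Both commute with $\mathcal C$ and anticommute with $\mathcal R$.

**Lemma 3.** For tame $P$ there is a unique tame $A$ with $\mathcal TA=P-[P]$ and $[A]=0$.

*Proof.* Every series $A$ satisfies $[\mathcal TA]=0$. Indeed $\mathfrak B\mathcal V$ is divergence free, $\mathcal D\zeta^J=0$ for paired $J$, and $\mathcal D\zeta^J$ contains no paired monomial for non-paired $J$.

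Now solve $(\mathcal T_0+i\mu_J)A_J=F_J$ degree by degree, using (2.2). For non-paired $J$ use (2.4). For paired $J$, the first observation shows that $F_J$ has mean zero, and we use (W3). ∎

Since $[\mathfrak B\mathcal V]=0$, Lemma 3 gives a tame, real, odd series $\mathcal Y=Y+\cdots$ such that $\Phi=x+\mathcal Y$ satisfies $\mathcal T\Phi=0$.

We next look for high-frequency solutions of the linearized equation. Write $\xi=\mathbf n/\rho$ with $|\mathbf n|=1$, and set
$$\mathbf k=\nabla(\mathbf n\cdot\Phi),\qquad\mathbf q=-\nabla^\perp\mathcal V-(b,0).$$
For any amplitude $B$,
$$-\Delta(\rho^2e^{i\xi\cdot\Phi}B)=e^{i\xi\cdot\Phi}A,\qquad A:=-(\rho\nabla+i\mathbf k)^2B. \tag{3.2}$$
Also $\mathcal L(-\Delta\chi)=\mathcal T(-\Delta\chi)+\mathbf q\cdot\nabla\chi$. Hence, for scalar $m$,
$$(\mathcal L+im)(e^{i\xi\cdot\Phi}A)=e^{i\xi\cdot\Phi}\big(i(\xi\cdot\mathcal T\Phi)A+Z\big), \tag{3.3}$$
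where
$$Z=(\mathcal T+im)A+\rho\,\mathbf q\cdot(\rho\nabla+i\mathbf k)B.$$

**Lemma 4.** For every $M$ there are $B=\sum_{n=0}^M\rho^nB_n$ and $m=\sum_{n=1}^M\rho^nm_n$ such that $A=1+O(\rho)$ and $Z=O(\rho^{M+1})$. The coefficients depend smoothly on $\mathbf n$ and are tame together with their $\mathbf n$-derivatives. Each $m_n$ is scalar, real and odd in $\mathbf n$, and $m_n=0$ for even $n$. Also $B_n(-\mathbf n)=\mathcal CB_n(\mathbf n)$.

*Proof.* The constant term of $|\mathbf k|^2$ is close to $1$, so $|\mathbf k|^{-2}$ is tame. By (3.2), with $A=\sum\rho^nA_n$,
$$A_n=|\mathbf k|^2B_n-i(2\mathbf k\cdot\nabla+\operatorname{div}\mathbf k)B_{n-1}-\Delta B_{n-2}.$$
Take $A_0=1$. For $1\le n\le M$ we must solve
$$\mathcal TA_n+im_n=-i\sum_{0<l<n}m_lA_{n-l}-i(\mathbf q\cdot\mathbf k)B_{n-1}-\mathbf q\cdot\nabla B_{n-2}.$$
Lemma 3 determines $m_n$ and $A_n$ uniquely under the condition $[A_n]=0$. This determines $B_n$.

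We use uniqueness three times.

- The substitution $(\rho,\mathbf n)\to(-\rho,-\mathbf n)$ gives $m_n(-\mathbf n)=(-1)^nm_n(\mathbf n)$.
- The involution $\mathcal R$, which fixes $\mathbf k$ and $\mathbf q$, gives $m_n(-\mathbf n)=-m_n(\mathbf n)$.
- The involution $\mathcal C$ gives $m_n(-\mathbf n)=-\mathcal Cm_n(\mathbf n)$ and $B_n(-\mathbf n)=\mathcal CB_n(\mathbf n)$. ∎

## 4. Almost every force is non-resonant

### 4.1 Dependence of the exponents on the force

Work in case P. By (2.3) there are unique series
$$\mu_j^h=\mu_j+\sum_{n=1}^r\mu_{j,n}h^n,\qquad\phi_j^h=\phi_j+\sum_{n=1}^r\phi_{j,n}h^n,\qquad\phi_{j,n}\in\mathcal H_j,$$
with $(\mathcal L+i\mu_j^h)\phi_j^h=0$ and $\Lambda_j\phi_j^h=1$. They satisfy
$$|\mu_{j,n}|+\|\phi_{j,n}\|_{S-C,\langle j\rangle}\lesssim\langle j\rangle^C.$$
By the two involutions, $\mu_{j,n}$ is real and odd in $j$. It does not depend on how $\phi_j^h$ is normalized.

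**Lemma 5.** Suppose a second wave, marked by primes, has the same $\omega$ and $b$, and force $g+h\cos(\ell_*\cdot\vartheta)$ with $h\in\mathbb R$. Then
$$|\mu_j'-\mu_j^h|\lesssim\langle j\rangle^C|h|^{r+1}.$$
In particular, $\mu_j$ is determined by $(\omega,b,g)$.

*Proof.* By (W1) and (W2), $|h|\lesssim\varepsilon$. The profile $y=\mathcal V(h)-V'$ has mean zero and satisfies
$$\mathcal L_0'y=-\mathfrak By\cdot\nabla y+O(|h|^{r+1}).$$
By (2.3) and interpolation,
$$\|y\|_\tau\lesssim\|y\|_{2\tau+1}^2+|h|^{r+1}\le\|y\|_\tau\|y\|_{3\tau+2}+|h|^{r+1}.$$
Since $\|y\|_{3\tau+2}\lesssim\varepsilon$, we get $\|y\|_\tau\lesssim|h|^{r+1}$. Therefore $(\mathcal L_0'+i\mu_j^h)\phi_j^h=O(\langle j\rangle^C|h|^{r+1})$ in $L^2$. Applying $\Lambda_j'$ gives
$$|\mu_j^h-\mu_j'|\,|\Lambda_j'\phi_j^h|\lesssim\langle j\rangle^C|h|^{r+1}.$$

Next,
$$\mathcal T_0(Y'-Y)=-\mathfrak B(V'-V)\cdot\nabla(x+Y'),$$
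and $Y'-Y$ is odd. So (2.2) gives $\|Y'-Y\|_0\lesssim|h|$. Thus $\|\phi_j-\phi_j'\|_{L^2}\lesssim\varepsilon+|j||h|$, and
$$|\Lambda_j'\phi_j^h-1|\lesssim\varepsilon+\langle j\rangle^C|h|.$$
This proves the lemma when $\langle j\rangle^C|h|$ is small. Otherwise it is trivial after increasing $C$. ∎

We now compactify the lattice. Put
$$X_j=(1+|j|^{-2})\,j/|j|\in\mathbb D:=\{X\in\mathbb R^2:|X|\le3\},\qquad j\neq0.$$
These points accumulate only on the unit circle, and $|X_j-X_{j'}|\gtrsim|j|^{-3}$ for $j'\ne j$.

**Lemma 6.** For every $d$ and $1\le n\le r$ there is a real odd function $G_n$ with $\|G_n\|_{C^d(\mathbb D)}\lesssim1$ and
$$\mu_{j,n}=|j|^{-1}G_n(X_j)\qquad\text{for all }j\ne0.$$

*Proof.* Apply Lemma 4 with $\xi=j$, and expand $\tilde\phi=e^{ij\cdot\Phi}A$ in $h$. Put $\chi=\tilde\phi-(\Lambda_j\tilde\phi)\phi_j^h$. Then $\Lambda_j\chi=0$, and (3.3) gives
$$(\mathcal L+i\mu_j^h)\chi+i(m-\mu_j^h)\tilde\phi=O(|j|^{C-M}).$$
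This holds coefficientwise in a norm $\|\cdot\|_{S-C',|j|}$. The coefficients of $\tilde\phi$ are $O(|j|^C)$. Only the derivative loss $C'$ depends on $M$. The exponent $C$ does not.

The constant term of $\Lambda_j\tilde\phi$ is $1+O(|j|^{-1})$. For large $j$, proceed by induction on the power of $h$. First apply $\Lambda_j$ to bound the coefficient of $m-\mu_j^h$. Then apply (2.3) to bound the coefficient of $\chi$. We obtain
$$|j|\mu_{j,n}=\sum_{2l+1\le M}|j|^{-2l}m_{2l+1,n}(j/|j|)+R_j,\qquad|R_j|\lesssim|j|^{C-M},$$
with $C$ independent of $M$. Here $m_{l,n}$ is the coefficient of $h^n$ in $m_l$. For bounded $j$ this estimate is trivial.

The sum is the value at $X_j$ of $\sum_l(|X|-1)^lm_{2l+1,n}(X/|X|)$. Cut this function off near $X=0$. For each $j$, add $R_j$ times a bump function of radius $c|j|^{-3}$ centered at $X_j$. For large $M$ the series of bumps converges in $C^d$. Finally take the odd part. ∎

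### 4.2 The zero wave

For Diophantine $\omega$, setting all other data equal to zero defines a wave. Fix $\ell=\ell_*$, and put $k=k_\ell$ and $y=\ell\cdot\vartheta$. Then $\mathcal V=h\sin y/(\omega\cdot\ell)$ exactly.

Identify $\mathbb R^2$ with $\mathbb C$ and put $z=j/k$. If $z$ is real, then $\mu_j^h=0$. Otherwise, on the span of the $e^{iny}e_j$, $n\in\mathbb Z$, direct computation gives
$$\mathcal L=i(\omega\cdot\ell)\big(-i\partial_y+2t\cos y\,(1-Q)\big),$$
where
$$t=-\frac{h\operatorname{Im}z}{2(\omega\cdot\ell)^2},\qquad Q=\operatorname{diag}_n(Q_n),\qquad Q_n=|z+n|^{-2}.$$

The operator in parentheses has a formal eigenvalue vanishing at $t=0$. Its coefficient of $t^{2p}$ is a polynomial $E_p$ in finitely many $Q_n$. Hence
$$\mu_{j,2p}=-4^{-p}(\omega\cdot\ell)^{1-4p}\,c_p(j/k),\qquad c_p(z):=(\operatorname{Im}z)^{2p}E_p, \tag{4.1}$$
with $c_p=0$ on the real axis. Second-order perturbation theory gives
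$$c_1(z)=(\operatorname{Im}z)^2(1-|z|^{-2})\big(|z+1|^{-2}-|z-1|^{-2}\big). \tag{4.2}$$

For large $|z|$, expand $c_p(z)=\sum c_{p;a,a'}z^a\bar z^{a'}$. Each homogeneous component is a finite sum.

**Lemma 7.** We have $c_{p;\,2p-1,\,-2p-2l}\ne0$ for all $p\ge1$ and $l\ge0$.

*Proof.* Treat the $Q_n$ as independent variables. At $Q=0$ the operator is self-adjoint, with eigenfunction $u=e^{-2it\sin y}$ and eigenvalue $0$. So $E_p$ has no constant term.

The part of the eigenvalue that is linear in $Q$ is
$$\langle-2t\cos y\,Qu,u\rangle=\langle Qu,-i\partial_yu\rangle=\sum_n n\,\mathrm J_n(2t)^2Q_n,$$
where $\mathrm J_n$ is the Bessel function. The coefficient of $t^{2p}$ in $\mathrm J_n(2t)^2$ is $(-1)^{p-n}\binom{2p}{p+n}/p!^2$.

A monomial of degree $q$ in $Q$ contributes to $c_p$ only powers $z^a$ with $a\le2p-q$. So the coefficient of $z^{2p-1}$ comes from the linear part alone. By partial fractions it equals
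$$\frac{(-4)^{-p}}{p!^2}\sum_{|n|\le p}(-1)^{p-n}\binom{2p}{p+n}\frac n{\bar z+n}=-\frac{(-4)^{-p}\,(2p)!}{p!^2\prod_{n=1}^p(\bar z^2-n^2)}.$$
In the expansion of $\prod_{n=1}^p(\bar z^2-n^2)^{-1}$, every power $\bar z^{-2p-2l}$ has a positive coefficient. ∎

### 4.3 Finitely many modes suffice

Fix $\bar r$ and put $d=2\bar r$. Apply Lemma 6 to a zero wave. For each $p\geq1$ and each $\ell$ with $k_\ell\ne0$, it gives an odd $G_{p,\ell}\in C^d(\mathbb D)$ with
$$|j|^{-1}G_{p,\ell}(X_j)=c_p(j/k_\ell).$$
Use coordinates $X=(1+\varrho)e^{i\theta}$. Comparing expansions as $j\to\infty$ along rational rays, and then using continuity, gives for $l\le d$
$$\frac1{l!}\partial_\varrho^lG_{p,\ell}\big|_{\varrho=0}=\sum_{a+a'=-2l-1}c_{p;a,a'}\,e^{i(a-a')\theta}\,k_\ell^{-a}\,\bar k_\ell^{-a'}. \tag{4.3}$$

**Lemma 8.** There is a finite set $\mathcal I$ of pairs $(p,\ell)$ such that
$$\max_{(p,\ell)\in\mathcal I}|\Gamma(G_{p,\ell})|\gtrsim\|\Gamma\|_{(C^d)^*}$$
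for every real linear combination $\Gamma$ of at most $\bar r$ of the functionals $G\mapsto G(X_j)-G(-X_j)$.

*Proof.* Otherwise there are such functionals $\Gamma_n$, of norm 1, with $\Gamma_n(G_{p,\ell})\to0$ for every $(p,\ell)$. Pass to a subsequence along which the support points converge and $\Gamma_n\to\Gamma$ weak-$*$.

*The limit is nonzero.* We use Kergin interpolation [10]. Given $d$ points in $\mathbb D$ and $G\in C^{d-1}(\mathbb D)$, it provides a polynomial of degree less than $d$ that agrees with $G$ at these points. Its coefficients are $\lesssim\|G\|_{C^{d-1}}$, uniformly in the points. So the restrictions of $\Gamma_n$ to this finite-dimensional space of polynomials have norms bounded below. Hence $\Gamma\ne0$.

The limit $\Gamma$ is a real, odd distribution with finite support. Each $X_j$ is isolated among the $X_{j'}$. Thus
$$\Gamma(G)=\sum_{j\in F}\frac{\gamma_j}{2|j|}\big(G(X_j)-G(-X_j)\big)+\sum_{l\le d}\Big\langle D_l,\frac1{l!}\partial_\varrho^lG\big|_{\varrho=0}\Big\rangle.$$
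Here $F$ is finite and contains no two opposite points. Each $D_l$ is a real, finitely supported distribution on the circle that annihilates even harmonics.

By (4.3), the equations $\Gamma(G_{p,\ell})=0$ read
$$\sum_{j\in F}\gamma_jc_p(j/k)+\sum_{l\le d}\ \sum_{a+a'=-2l-1}c_{p;a,a'}\langle D_l,e^{i(a-a')\theta}\rangle\,k^{-a}\bar k^{-a'}=0. \tag{4.4}$$
This holds for all $k\neq0$ in the rank-two lattice $\pi^\top\mathbb Z^\nu$. That lattice remains Zariski dense after removing finitely many lines. So (4.4) is an identity of rational functions in two independent variables $k,\bar k$.

*The point masses vanish.* Take $p=1$. By (4.2), $c_1(j/k)$ has a pole along the line $k=j$. No other term of (4.4) has a pole along that line. So $\gamma_j=0$.

*The distributions $D_l$ vanish.* The remaining Laurent monomials in (4.4) are linearly independent. Lemma 7 therefore gives
$$\langle D_l,e^{i(4p+2l-1)\theta}\rangle=0\qquad\text{for all }p\ge1.$$
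The left side is an exponential polynomial in $p$. It satisfies a linear recurrence that can be run backwards, so it vanishes for all $p\in\mathbb Z$. Since $D_l$ is real, it also annihilates the opposite harmonics. The classes $\pm(2l-1)$ modulo 4 contain all odd integers, so $D_l=0$.

Thus $\Gamma=0$, a contradiction. ∎

Let $E$ be the set of $\ell$ occurring in $\mathcal I$.

The set of $(S,\gamma,\varepsilon)$-waves is compact under convergence of all scalar data and all Fourier coefficients. This follows from Rellich's theorem and a diagonal argument, since (W1)–(W3) are closed conditions. So the set $\mathcal K$ of their triples $(\omega,b,g)$ is compact in $\Omega\times\mathbb R\times L^2$. By Lemma 5 and this compactness, each $\mu_j$ is a well-defined continuous function on $\mathcal K$.

**Proposition 9.** There is $\tau_*$, depending only on $\bar r$ and $\pi$, with the following property. Let $S$ be large and $\varepsilon\le\varepsilon(S,\gamma,\bar r)$. Let $\mathcal K_{\rm res}\subset\mathcal K$ be the Borel set where (2.4) fails for every $c>0$. Then for every $(\omega,b,g_0)$,
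$$\Big|\Big\{a\in\mathbb R^E:\Big(\omega,\,b,\,g_0+\sum_{\ell\in E}a_\ell\cos(\ell\cdot\vartheta)\Big)\in\mathcal K_{\rm res}\Big\}\Big|=0.$$

*Proof. Step 1: transversality.* For non-paired $J$ with at most $\bar r$ elements, put
$$\Gamma_J(G)=\sum_{j\in J}\frac{G(X_j)-G(-X_j)}{2|j|}.$$
Testing against a bump function shows that $\|\Gamma_J\|_{(C^d)^*}\gtrsim\langle J\rangle^{-3d-1}$.

Fix $(p,\ell)\in\mathcal I$, and let $G_{2p}$ be given by Lemma 6, with $\ell_*=\ell$ and with $d+1$ in place of $d$. Put
$$H=G_{2p}+4^{-p}(\omega\cdot\ell)^{1-4p}G_{p,\ell}.$$
We claim that $\sup_J|\Gamma_J(H)|/\|\Gamma_J\|\to0$ as $\varepsilon\to0$, uniformly over waves.

Take any sequence of waves with $\varepsilon\to0$. After passing to a subsequence, $\omega$ converges to a Diophantine vector and $H$ converges in $C^d$. For fixed $j$, the coefficients of $\mathcal V$, $\phi_j^h$ and $\mu_j^h$ are bounded in high norms. Their limit points solve the formal equations of the zero wave. By uniqueness, $\mu_{j,2p}$ converges to the value (4.1). So the limit of $H$ vanishes at every $X_j$ and is annihilated by every $\Gamma_J$. This proves the claim.

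Combine the claim with Lemma 8. For small $\varepsilon$, each $J$ has a pair $(p,\ell)\in\mathcal I$, depending only on $J$, such that for every wave
$$\Big|\sum_{j\in J}\mu_{j,2p}\Big|=|\Gamma_J(G_{2p})|\gtrsim\langle J\rangle^{-3d-1}. \tag{4.5}$$

*Step 2: measure.* Restrict $a$ to a cube, and let $\mathcal A$ be the compact set of $a$ whose triple lies in $\mathcal K$. Fix $J$, its pair $(p,\ell)$, a number $t_0\in\mathbb R$, and $0<\eta\le1$. Cut each line parallel to the $a_\ell$ axis into $O(\eta^{-1})$ intervals of length $\eta$.

On an interval that meets $\mathcal A$, apply Lemma 5 with $r=2p$ at one point of $\mathcal A$. On the part of the interval lying in $\mathcal A$, the function $\mu_J$ equals a polynomial of degree $2p$ up to an error $O(\langle J\rangle^C\eta^{2p+1})$. The leading coefficient obeys (4.5).

A monic polynomial of degree $2p$ has modulus at most $\epsilon$ only within distance $\epsilon^{1/(2p)}$ of its roots. Summing over the intervals and using Fubini's theorem,
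$$\big|\{a\in\mathcal A:|t_0+\mu_J|\le\eta^{2p+1}\}\big|\lesssim\langle J\rangle^C\eta^{1/(2p)}.$$

Take $t_0=\omega\cdot\ell'$ and $\eta^{2p+1}=c(\langle\ell'\rangle\langle J\rangle)^{-\tau_*}$. Since $\mathcal I$ is finite, the sum over $\ell'$ and $J$ converges for large $\tau_*$. It tends to $0$ as $c\to0$. ∎

## 5. Stability of non-resonant waves

**Proposition 10.** Let $r=4N+3$ and fix $\tau_*$. There are $\kappa\in(0,\frac14]$ and $s_N$ such that the following holds for $s>2$, $S\ge s+C$ and small $\varepsilon$.

Suppose a wave is non-resonant of order $r+1$ with exponent $\tau_*$. Then, for small $\delta$, the solution $V$ of (2.1) satisfies (1.2) with $T_\delta=\delta^{-1-\kappa/3}$. If $s\ge s_N$, it satisfies (1.2) with $T_\delta=\delta^{-N}$.

The threshold for $\delta$ depends on the wave only through $S$, $\gamma$ and the constant $c$ in (2.4). The threshold for $\varepsilon$ does not depend on $c$.

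*Proof.* Work in case N, and regard the truncated series as polynomials in $\zeta$. Let $F$ be the residual in (3.1). It is tame and has only terms of degree at least $r+1$.

**Step 1: parameters.** We use two cutoffs $K\le K_1$. Let $\Pi_K$ be the projection onto frequencies $|j|\le K$. Identify $\zeta$ with $\sum\zeta_je_j$, and put
$$\mathcal Z=\{\zeta:\ \zeta_{-j}=\overline{\zeta_j},\ \ \zeta_j=0\text{ unless }0<|j|\le K,\ \ \|\zeta\|_s\le2\delta\}.$$

For tame $P$ we have $\sup_\varphi\|P_J(\varphi,\cdot)\|_\sigma\lesssim\langle J\rangle^{\sigma+C}$. On $\mathcal Z$ we have $|\zeta^J|\lesssim\delta^n\langle J\rangle^{-s}$ in degree $n\geq1$, and at most $O(K^{2n})$ such monomials are nonzero. Suppose $P$ has no terms of degree below $n\ge1$. Then, for $0\le\sigma\le s+1$,
$$\|P\|_{s+3}\lesssim K^C\delta^n,\qquad\Big\|\sum_{0<|\xi|\le K_1}\psi_\xi\,\partial_{\zeta_\xi}P\Big\|_\sigma\lesssim K_1^C\delta^{n-1}\|\psi\|_{\sigma-1}. \tag{5.1}$$
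The second bound uses $\langle J\cup\{\xi\}\rangle^\sigma\le\langle J\rangle^\sigma\langle\xi\rangle^\sigma$. We apply it only to $F$ and to the nonlinear part of $\mathcal V$.

Choose the parameters in the following order.

1. Take $K_1=\delta^{-\kappa_1}$ with $K_1^C\le\delta^{-1/4}$, where $C\ge2$ bounds the losses in those two applications.
2. Take $M$ with $K_1^{-M}\le\delta^r$, and apply Lemma 4 with this $M$.
3. Take $K=\delta^{-\kappa}$, with $0<\kappa\le\kappa_1$, so that $K^C\le\delta^{-1/4}$ for the finitely many losses occurring below.
4. Put $s_N=\frac32+(2N+2)/\kappa$.

None of these choices depends on $s$ or $S$.

The $\Theta_j$ are real on $\mathcal Z$, odd in $j$, and depend only on the numbers $|\zeta_l|^2$. So the flow
$$\zeta_j(t)=e^{it\Theta_j(\zeta(0))}\zeta_j(0) \tag{5.2}$$
preserves $\mathcal Z$ and $\|\zeta\|_s$. Along this flow, with $\varphi=\omega t$, the derivation $\mathcal D$ is the time derivative. Thus $\mathcal V$ solves (2.1) up to the error $F$, and $\|F\|_s\lesssim\delta^r$.

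**Step 2: an approximate Floquet basis.** Define a real operator $T=T(\varphi,\zeta)$ by
$$Te_0=1,\qquad Te_\xi=\partial_{\zeta_\xi}\mathcal V\quad(0<|\xi|\le K_1),\qquad Te_\xi=e^{i\xi\cdot\Phi}A\quad(|\xi|>K_1).$$
Here $A$ is computed from $B$ by (3.2), without truncation in $\zeta$. We use the exact function $|\mathbf k|^{-2}$ for $B_0$, so that $A_0=1$ exactly. This changes $B_0$, and the finitely many space and time derivatives of it that we use, by $O(K^C\delta^{r+1})$ in $H^{s+3}$. By Lemma 2 and (3.2), $T$ preserves the $x$-mean.

Write $\mathcal X=\mathcal X_{\mathcal Y}$ and $T=\mathcal X+\mathsf R$. We claim that
$$\|\mathsf R\|_{H^{\sigma-1}\to H^\sigma}\lesssim1,\qquad\|T^{\pm1}\|_{H^\sigma\to H^\sigma}\le1.1\qquad(0\le\sigma\le s+1). \tag{5.3}$$

The following observation handles the high frequencies. Suppose $P(x,\mathbf n)$ and its first two $\mathbf n$-derivatives are $O(\epsilon)$ in $H^{s+3}$. Then
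$$e_\xi\mapsto\mathbf 1_{|\xi|>K_1}|\xi|^{-n}P(x,\xi/|\xi|)\,e^{i\xi\cdot\Phi}\quad\text{is }O(\epsilon)\text{ from }H^{\sigma-n}\text{ to }H^\sigma. \tag{5.4}$$
To see this, expand $P$ in Fourier series in $\mathbf n$. Each term is a Fourier multiplier, followed by $\mathcal X$ and by a multiplication operator.

So $\mathsf R(1-\Pi_{K_1})$ gains one derivative, and its norm on $H^\sigma$ is $O(K_1^{-1})$.

On low frequencies write
$$\mathsf R\Pi_{K_1}=(T-U)\Pi_{K_1}+(U-\mathcal X_Y)\Pi_{K_1}+(\mathcal X_Y-\mathcal X)\Pi_{K_1}.$$
From $H^{\sigma-1}$ to $H^\sigma$, these three terms have norms $O(K_1^C\delta)$, $O(\varepsilon)$ and $O(K_1^2K^C\delta)$.

Finally $\|\mathcal X^{\pm1}\|_{H^\sigma\to H^\sigma}\le1+O(\|\mathcal Y\|_{s+3})=1+O(\varepsilon)+o(1)$ as $\delta\to0$. The $O(\varepsilon)$ terms do not involve $c$. A Neumann series completes the proof of (5.3).

It follows that $\mathsf R'=T^{-1}-\mathcal X^{-1}=-T^{-1}\mathsf R\mathcal X^{-1}$ also maps $H^{\sigma-1}$ to $H^\sigma$ boundedly, for $1\le\sigma\le s+1$.

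**Step 3: conjugation.** Let $\Theta$ be the Fourier multiplier with symbol $0$ at $\xi=0$, $\Theta_\xi(\zeta)$ for $0<|\xi|\le K_1$, and $m$ for $|\xi|>K_1$. This symbol is real and odd. Put
$$(\mathcal N\psi)_j=i\zeta_j\sum_{0<|\xi|\le K}(\partial_{\zeta_\xi}\Theta_j)\psi_\xi,\qquad\mathbf a=\mathcal T\Phi.$$
Then $\|\mathcal N\psi\|_s\lesssim\delta^{3/2}\|\psi\|_0$ and $\|\mathbf a\|_{s+3}\lesssim K^C\delta^{r+1}$. We claim that, along (5.2),
$$\mathcal L(T\psi)=T(\partial_t-i\Theta-\mathcal N)\psi+\mathbf a\cdot\mathcal X\nabla\psi+\mathcal E\psi,\qquad\|\mathcal E\|_{H^s\to H^s}\lesssim\delta^{r-1}. \tag{5.5}$$

For $0<|\xi|\le K_1$, differentiate (3.1) in $\zeta_\xi$:
$$(\mathcal L+i\Theta_\xi)\partial_{\zeta_\xi}\mathcal V+i\sum_j\zeta_j(\partial_{\zeta_\xi}\Theta_j)\,\partial_{\zeta_j}\mathcal V=\partial_{\zeta_\xi}F.$$
The sum is $T\mathcal Ne_\xi$. Indeed $\partial_{\zeta_\xi}\Theta_j$ contains the factor $\zeta_{-\xi}$, so it vanishes for $|\xi|>K$. The right side is controlled by (5.1). The operator $\mathbf a\cdot\mathcal X\nabla\Pi_{K_1}$ has norm $O(\delta^r)$, so it can be compensated in $\mathcal E$.

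For $|\xi|>K_1$, use (3.3). The term $i(\xi\cdot\mathbf a)e^{i\xi\cdot\Phi}$ equals $\mathbf a\cdot\mathcal X\nabla e_\xi$. The remaining amplitude $i(\xi\cdot\mathbf a)(A-1)+Z$ is a polynomial in $\rho$. By Lemma 4 and (5.1), its coefficients of degree at most $M$ are $O(\delta^r)$ in $H^{s+3}$, and the others are $O(1)$. Now (5.4) and $K_1^{-M}\le\delta^r$ give (5.5).

**Step 4: choice of the torus.** By (5.1),
$$\mathcal V=V+T\zeta+O(\delta^{3/2})\quad\text{in }H^s. \tag{5.6}$$
At $\varphi=0$, consider the continuous map
$$\zeta\mapsto\zeta+\Pi_KT^{-1}(v(0)-\mathcal V)=\Pi_KT^{-1}\big(v(0)-V+O(\delta^{3/2})\big).$$
Its values have zero mean and $H^s$ norm at most $1.2\,\delta$. So it maps $\mathcal Z$ into itself, and Brouwer's theorem gives a fixed point $\zeta(0)$.

Let $\zeta(t)$ follow (5.2). Let $v$ be the local $H^s$ solution given by the standard theory, and define $\psi$ by $v=\mathcal V+T\psi$. Then
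$$\Pi_K\psi(0)=0,\qquad\|\zeta(0)\|_s^2+\|\psi(0)\|_s^2=\|\zeta(0)+\psi(0)\|_s^2\le(1.2\,\delta)^2. \tag{5.7}$$

**Step 5: energy estimates.** Assume $\|\psi\|_s\le2\delta$, and put $u=\mathfrak BT\psi$. We have $\mathcal L(T\psi)=-u\cdot\nabla T\psi-F$. By (5.5),
$$\partial_t\psi=i\Theta\psi+\mathcal N\psi-\mathbf b\cdot\nabla\psi-\mathsf Q,\qquad\mathbf b=\mathcal X^{-1}\big((u\cdot\nabla)\Phi+\mathbf a\big), \tag{5.8}$$
where
$$\mathsf Q=\mathcal X^{-1}(u\cdot\nabla\mathsf R\psi)+\mathsf R'\big(\operatorname{div}(u\,T\psi)+\mathbf a\cdot\mathcal X\nabla\psi\big)+T^{-1}(\mathcal E\psi+F).$$

The field $\mathbf b$ is real. Each of $\mathfrak B$, $\mathsf R$, $\mathsf R'$ gains one derivative, and $H^{3/2}\subset L^\infty$. So the tame product estimate gives, for $\sigma\in\{\frac32,s\}$,
$$\|\mathbf b\|_{\sigma+1}\lesssim\|\psi\|_\sigma+\delta^r,\qquad\|\mathsf Q\|_\sigma\lesssim\|\psi\|_{3/2}\|\psi\|_\sigma+\delta^r.$$

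We also use the commutator bound
$$\|[\langle D\rangle^\sigma,\mathbf b\cdot\nabla]\psi\|_0\lesssim\|\mathbf b\|_{5/2}\|\psi\|_\sigma+\|\mathbf b\|_{\sigma+1}\|\psi\|_{3/2}.$$
It follows from Young's inequality and $|\langle\xi+k\rangle^\sigma-\langle\xi\rangle^\sigma|\,|\xi|\lesssim|k|\langle\xi\rangle^\sigma+|k|^{\sigma+1}$.

Since $i\Theta$ is skew-adjoint on $H^\sigma$, the usual transport estimate, justified by mollification, yields
$$\frac d{dt}\|\psi\|_\sigma\lesssim\|\psi\|_{3/2}\big(\|\psi\|_\sigma+\delta^{3/2}\big)+\delta^r. \tag{5.9}$$

On the range of $\Pi_K$, the equation $\partial_t\psi=(i\Theta+\mathcal N)\psi$ is the linearization of the explicit flow (5.2). Its propagator from time $t'$ to time $t$ is therefore
$$e^{i(t-t')\Theta}\big(1+(t-t')\mathcal N(t')\big).$$
Duhamel's formula, (5.7) and (5.8) give
$$\|\Pi_K\psi(t)\|_{3/2}\lesssim(1+t)^2K\Big(\sup_{[0,t]}\|\psi\|_{3/2}^2+\delta^r\Big). \tag{5.10}$$

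**Step 6: bootstrap.** In each of the two cases we add one assumption to $\|\psi\|_s\le2\delta$.

*Case $s\ge s_N$ and $t\le\delta^{-N}$.* Assume $\|\psi\|_{3/2}\le\delta^{2N+2}$. By the choice of $s_N$,
$$\|(1-\Pi_K)\psi\|_{3/2}\le2\delta K^{3/2-s}\le2\delta^{2N+3}.$$
By (5.10) and $r=4N+3$, we have $\|\Pi_K\psi\|_{3/2}\lesssim\delta^{2N+5/2}$. So the assumption holds initially and is strictly improved. By (5.9), $\|\psi(t)\|_s\le\|\psi(0)\|_s+o(\delta)$.

*Case $s>2$ and $t\le\delta^{-1-\kappa/3}$.* Assume $\|\psi\|_{3/2}\le2\delta^{1+\kappa/2}$. By (5.7), initially $\|\psi\|_{3/2}\le1.2\,\delta^{1+\kappa/2}$. By (5.9), this norm grows by at most $O(\delta^{1+2\kappa/3})$, which improves the assumption. Also $\|\psi\|_s$ grows by at most $O(\delta^{1+\kappa/6})=o(\delta)$.

In both cases the bound $\|\psi\|_s\le2\delta$ is improved as well. By (5.3), (5.6) and (5.7),
$$\|v-V\|_s\le1.1\big(\|\zeta\|_s+\|\psi\|_s\big)+o(\delta)\le1.1\cdot1.2\sqrt2\,\delta+o(\delta)<2\delta.$$
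This bound also continues the local solution up to $T_\delta$. ∎

## 6. Proof of Theorem A

Take $\bar r=4N+4$. Let $E$ and $\tau_*$ be given by §4.3. Let $\kappa$ and $s_N$ be given by Proposition 10, and put $\kappa_N=\kappa/3$. Given $s$, fix $S$ large enough for Propositions 9 and 10.

For each integer $n\geq2$ put $\gamma=1/n$, and choose $\varepsilon_n$ small enough for both propositions. Let $\mathcal K^n_{\rm res}$ be the corresponding resonant set. Write $f_a$ for the force with coefficients $a$. The set
$$\Big\{(a,\lambda,\omega):(\omega,\,\beta/\lambda,\,\lambda^{\alpha-2}f_a)\in\bigcup_n\mathcal K_{\rm res}^n\Big\}$$
is Borel. By Proposition 9, its section at each fixed $(\lambda,\omega)$ is null. By Fubini's theorem, for almost every $a$ and almost every $\lambda$, it contains only a null set of $\omega$.

Fix such an $a$ with $f_a\neq0$. By Proposition 1 we can let $n=n(\lambda)\to\infty$ so slowly that the rescaled $v_\lambda$ is an $(S,1/n,\varepsilon_n)$-wave outside a set of $\omega$ of measure $O(1/n)$. For almost every $\lambda$, almost all of these waves are non-resonant.

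Remove a further set of measure at most $1/\lambda$, so that the constant $c$ in (2.4) is independent of $\omega$. Call the remaining set $\mathcal G_\lambda$.

Apply Proposition 10 with $\delta/\lambda$ in place of $\delta$, and undo the scaling. For $q=N$ or $q=1+\kappa_N$, as appropriate, the resulting time is $\lambda^{-1}(\lambda/\delta)^q\ge\delta^{-q}$. ∎

## 7. Proof of Theorem B

On functions of $(t,x_2)$, the nonlinear term and $\mathsf L$ both vanish. So $v_\lambda$ and $\bar v=v_\lambda+\frac\delta2\cos x_2$ solve (1.1). Write $\mathfrak B\bar v=(\bar u(t,x_2),0)$, and put
$$p_n=\tfrac\delta2\,n^{-s}\cos\Big(nx_1-n\int_0^t\bar u\,dt'\Big).$$
Let $v$ be the solution with datum $\bar v(0)+p_n(0)$. This datum is within $\delta$ of $v_\lambda(0)$ in $H^s$. Suppose that (1.2) holds up to time $25/\delta$.

Below, $\delta$, $\lambda$ and $\omega$ are fixed and $n\to\infty$. The difference $y=v-\bar v-p_n$ vanishes initially and satisfies
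$$\partial_ty+\mathfrak Bv\cdot\nabla y=-\mathfrak B(y+p_n)\cdot\nabla(\bar v+p_n)+\beta\mathsf L(y+p_n).$$
We have $\|\nabla p_n\|_{L^\infty}\lesssim1$ and $\|p_n\|_{-1}\lesssim n^{-s-1}$. The $L^2$ energy estimate therefore gives $\|y\|_0\lesssim n^{-s-1}$ on $[0,25/\delta]$.

Since $\|p_n\|_{2s}\lesssim n^s$, it follows that $\langle y,p_n\rangle_{H^s}\to0$. Hence
$$\|v-\bar v\|_s^2\ge\|p_n\|_s^2-o(1).$$

For small $\delta$, the interval $[24/\delta,25/\delta]$ contains a multiple $t$ of the period of $v_\lambda$. At that time $\int_0^t\bar u\,dt'=-\frac{\delta t}2\sin x_2$, so
$$\|p_n\|_s\ge n^{s-1}\|\partial_2p_n\|_0=\delta^2t/8\ge3\delta.$$
Thus $\|v(t)-v_\lambda(t)\|_s\ge3\delta-\delta/2-o(1)>2\delta$ for large $n$. This contradicts (1.2). ∎
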